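\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{B}
\DeclareMathOperator{\rank}{r}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title[The diagonal of tropical linear spaces]{The diagonal of tropical linear spaces and a displacement rule for cycle intersections}
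\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fran\c{c}ois and Rau cut out the diagonal of a matroid variety by rational functions. We do this, globally and explicitly, for every tropical linear space, although the chain of intermediate linear spaces on which their proof rests need not exist. We deduce a fan displacement rule for their intersection product, and a formula for proper intersection multiplicities in which the ambient linear space does not occur. We also study how to cut out one tropical linear space from another.
\end{abstract}

\maketitle

\section{Introduction}

A valuated matroid $\mu$ of rank $r$ on $n$ elements determines an $r$-dimensional tropical cycle $L=L(\mu)$ in $\R^n$. These cycles are the \emph{tropical linear spaces} \cite{DW,Spe}. The trivial valuation on a matroid $M$ gives the matroid variety $\trop(M)$. The main result of Fran\c{c}ois and Rau \cite[corollary 4.2]{FR} says that the diagonal of $\trop(M)$ is cut out of $\trop(M)\times\trop(M)$ by $r$ rational functions, and it provides an intersection product on all smooth tropical varieties. In this article we extend that result from matroid varieties to all tropical linear spaces. Our functions are new even for $\trop(M)$, and they lead to closed formulas for the product.

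Fran\c{c}ois and Rau join the diagonal to $\trop(M)\times\trop(M)$ by a chain of matroid varieties, each a divisor on the next. The cases of $\R^n$ and of uniform matroids had been treated in \cite{AR,All}, and a projective version is in \cite{Rau}. On a general smooth variety the diagonal, like any cycle, is known to be cut out locally by sums of products of rational functions \cite{Fra,GS}. As for computing the product, in $\R^n$ one has the fan displacement rule of Fulton and Sturmfels \cite{FS}. On $\trop(M)$ a cycle may be impossible to move. Shaw \cite{Sha} splits it recursively into pieces that can be moved, and Esterov \cite{Est} first lifts it to a cycle of the same codimension in $\R^n$. Hampe \cite{Ham} asks for a more direct description, comparable to the one in $\R^n$.

In section 3 we attach $r$ rational functions $a_1,\ldots,a_r$ on $\R^n$ to $\mu$. We show that a tropical linear space of codimension $k$ in another one is cut out by an explicit polynomial in such functions. If the valuations are rational, a single product of $k$ functions suffices, provided that we allow a locally finite set of domains of linearity. In section 4 we prove our main result, which needs neither restriction: for every tropical linear space $L$,
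\[
  \Delta_L=\varphi_1\cdots\varphi_r\cdot(L\times L),\qquad\text{where }\varphi_k(x,y)=a_k(x\vee y).
\]
Here $x\vee y$ is the coordinatewise maximum. The proof uses the tropical convexity of $L$ in place of a chain of subspaces.

In section 5 we compute the cycle that the $\varphi_k$ cut out of $\R^n\times\R^n$. All its weights are $\pm1$, and it gives a displacement rule for arbitrary cycles in $L$. For $L=\R^n$ this is the rule of Fulton and Sturmfels. Section 6 contains a second rule, for proper intersections, which does not refer to $\mu$. It follows that two properly intersecting cycles have the same product in all $r$-dimensional tropical linear spaces that contain them.

In section 7 we give examples, and we show that the chain of Fran\c{c}ois and Rau has no analogue for valuated matroids. There is a tropical linear space $L$ of dimension $4$ such that no tropical linear space of dimension $5$ lies between $\Delta_L$ and $L\times L$. Already on eight elements there is a flag of tropical linear spaces that cannot be completed. We leave open whether the two restrictions in section 3 can be removed for pairs other than the diagonal.

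\begin{convention}
We use the $\max$ convention and the terminology of \cite{FR}. Rational functions have integer slopes and, except in theorem \ref{pairs} (2), finitely many domains of linearity. Matroids may have loops, but $M$ and $\mu$ are loopfree whenever we write $\trop(M)$ or $L(\mu)$.
\end{convention}

\section{Preliminaries}

We first recall what we need about tropical linear spaces. After that we state two lemmas on products of rational functions.

Let $E=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. For $A\subseteq E$ and $w\in\R^n$ we put $w(A)=\sum_{i\in A}w_i$ and $V_A=-\sum_{i\in A}e_i$. If $M$ is a matroid on $E$, its bases of minimal $w$-weight form a matroid $M_w$, and $w\in\trop(M)$ if and only if $M_w$ is loopfree. We will constantly use the multiset
\[
  R_M(w):=\{w_b: b\in B\},\qquad B\text{ a basis of }M_w.
\]
By the greedy algorithm, exactly $\rank_M(\{i:w_i\leq t\})$ of its entries are at most $t$. So it does not depend on $B$. Its $k$-th smallest entry is continuous in $w$ and linear on the cones of the braid arrangement. Directly from the definitions we get
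\begin{equation}\label{root}
  w_i\in R_M(w)\qquad\text{for all }w\in\trop(M)\text{ and all }i\in E.
\end{equation}
The entries of $R_M$ are, up to sign conventions, the equivariant Chern roots of the tautological subbundle of Berget, Eur, Spink and Tseng \cite{BEST}.

A \emph{valuated matroid} of rank $r$ is a function $\mu\not\equiv-\infty$ from the $r$-subsets of $E$ to $\R\cup\{-\infty\}$ with the following exchange property: for all $B,B'$ and $e\in B\setminus B'$ there is $j\in B'\setminus B$ such that
\[
  \mu(B)+\mu(B')\leq\mu(B-e+j)+\mu(B'-j+e).
\]
It is loopfree if each element lies in a set of finite value. For $p\in\R^n$, the sets that maximise $\mu(B)-p(B)$ are the bases of a matroid $\mu_p$, and $\mu_{p+tw}=(\mu_p)_w$ for small $t>0$. The tropical linear space $L(\mu)$ consists of the points $p$ for which $\mu_p$ is loopfree. Equivalently, for each $(r+1)$-set $J$ the maximum
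\begin{equation}\label{circuit}
  \max_{j\in J}\,\bigl(\mu(J-j)+p_j\bigr)
\end{equation}
is attained at least twice. With all weights equal to $1$, it is a tropical cycle of dimension $r$, and $\Star_{L(\mu)}(p)=\trop(\mu_p)$ (cf.\ \cite{Spe}, \cite[section 4.4]{MS}). In particular, it is a smooth variety in the sense of \cite[section 6]{FR}. Description \eqref{circuit} shows that $L(\mu)$ is \emph{tropically convex}:
\begin{equation}\label{convex}
  x,y\in L(\mu)\;\Rightarrow\; x\vee y\in L(\mu).
\end{equation}

For a rational function $\varphi$ and a point $p$ we write $\varphi^p(w)=\lim_{t\downarrow0}(\varphi(p+tw)-\varphi(p))/t$. Then $\Star_{\varphi\cdot X}(p)=\varphi^p\cdot\Star_X(p)$, so products of functions can be computed on fans. There they only depend on a piecewise polynomial, as the next lemma says. This is known (cf.\ \cite{Fra,Est}), and we include the short argument.

Let $Y$ be a fan cycle with a simplicial fan structure $\Sigma$. Choose a lattice vector $v_\rho\neq0$ on each ray $\rho$. Let $t_\rho$ be the conewise linear function which is $1$ at $v_\rho$ and $0$ on the other rays. For a cone $\sigma$ we put $t_\sigma=\prod_{\rho\subseteq\sigma}t_\rho$, and $\ind(\sigma)$ denotes the index of the lattice generated by its vectors $v_\rho$ in its saturation. Let $P(\Sigma)$ be the $\R$-algebra of functions on $|Y|$ generated by the $t_\rho$. In this context we allow real slopes and weights.

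\begin{lemma}\label{pp}
Let $F$ be a homogeneous polynomial in functions that are linear on the cones of $\Sigma$. Then the cycle $F\cdot Y$ only depends on the element of $P(\Sigma)$ defined by $F$. It is zero if this element lies in the ideal generated by the linear forms. For a facet $\sigma$, the cycle $t_\sigma\cdot Y$ is the origin with weight $\omega_Y(\sigma)/\ind(\sigma)$.
\end{lemma}

\begin{proof}
A cone can have non-zero weight in $t_\rho\cdot Z$ only if it is a face of a facet of $Z$ containing $\rho$. By induction, each facet of $t_{\rho_1}\cdots t_{\rho_k}\cdot Y$ lies in a common cone with $\rho_1,\ldots,\rho_k$. So monomials whose rays do not lie in a cone act by zero. They also vanish as functions, and the remaining monomials are linearly independent functions. This proves the first claim. The second follows since linear forms act by zero. Finally, if $\tau$ is the face of $\sigma$ opposite to $\rho$, the weight of $\tau$ in $t_\rho\cdot Y$ is $\omega_Y(\sigma)\ind(\tau)/\ind(\sigma)$. Repeating this gives the last claim.
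\end{proof}

\begin{lemma}\label{vanishing}
Let $\psi_1,\ldots,\psi_k$ be conewise linear functions on a fan cycle $Y$. Assume that there is a linear form $\ell$ with $\ell(w)\in\{\psi_1(w),\ldots,\psi_k(w)\}$ for all $w\in|Y|$. Then $\psi_1\cdots\psi_k\cdot Y=0$.
\end{lemma}

\begin{proof}
By lemma \ref{pp} we may sort the values pointwise, so that $\psi_1\leq\cdots\leq\psi_k$. Deleting one copy of $\ell(w)$ leaves the values of the $k-1$ functions
\[
  \psi_i'=\psi_i+\psi_{i+1}-\operatorname{median}(\psi_i,\ell,\psi_{i+1}),
\]
which are linear on the cones of a suitable subdivision. Hence $\psi_1\cdots\psi_k=\ell\,\psi_1'\cdots\psi_{k-1}'$ as functions, and lemma \ref{pp} applies.
\end{proof}

\section{Valuated matroids and rational functions}

Let $\mu$ be a valuated matroid of rank $r$. We look for global functions whose local behaviour at every point $p$ is described by $R_{\mu_p}$. They come from the truncations of $\mu$.

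\begin{definition}
For $0\leq k\leq r$ we set
\[
  f_k(z):=\max\{\mu(B)-z(K): K\subseteq B,\ |K|=k,\ |B|=r\}.
\]
We write $f_\mu:=f_r$, and $a_k=a_k[\mu]:=f_{k-1}-f_k$ for $1\leq k\leq r$.
\end{definition}

\begin{lemma}\label{local}
For all $p,w\in\R^n$ we have $\{a_1^p(w),\ldots,a_r^p(w)\}=R_{\mu_p}(w)$ as multisets.
\end{lemma}

\begin{proof}
Put $\zeta(K)=\max_{B\supseteq K}\mu(B)$. We use an augmentation property due to Murota \cite{Mur}: if $|I|<|J|$ and $\zeta(I),\zeta(J)$ are finite, then
\begin{equation}\label{augment}
  \zeta(I)+\zeta(J)\leq\zeta(I+j)+\zeta(J-j)\quad\text{for some }j\in J\setminus I.
\end{equation}
To see this, choose $B\supseteq I$ and $B'\supseteq J$ attaining $\zeta(I)$ and $\zeta(J)$, with $|B\cap B'|$ maximal. Any $j\in B\cap(J\setminus I)$ works. If there is none, then $|B\setminus B'|\geq|J\setminus I|>|I\setminus B'|$, so there is $e\in B\setminus(B'\cup I)$. Let $j$ be given by the exchange property. If $j\notin J$, then $B-e+j$ also attains $\zeta(I)$, against the choice of $B$. So $j\in J$, and \eqref{augment} holds.

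By continuity we may assume that $w$ is generic. Then at $z=p+tw$, for small $t>0$, the maximum defining $f_k$ is attained by a single set $K_k$, which does not depend on $t$. Applying \eqref{augment} to $K_{k-1}$ and $K_k$ gives $K_k=K_{k-1}+b_k$ for some $b_k$. Hence $a_k^p(w)=w_{b_k}$, and $K_r=\{b_1,\ldots,b_r\}$ is the basis of $(\mu_p)_w$.
\end{proof}

Before turning to the diagonal, let us consider an arbitrary inclusion $L(\nu)\subseteq L(\mu)$. The next lemma is part of the description of such inclusions in \cite{BEZ}.

\begin{lemma}\label{nested}
Let $L(\nu)\subseteq L(\mu)$, and let $x\in\R^n$ be a point at which $\nu_x$ has a single basis $I$ and $\mu_x$ has a single basis $B$. Then $I\subseteq B$.
\end{lemma}

\begin{proof}
Take a loop of $\nu_x$ and decrease its coordinate until it first occurs in a basis. All former bases remain bases. Repeating this, we reach a point $y\in L(\nu)$ with $y\leq x$ and $y_i=x_i$ for $i\in I$. Suppose that $i\in I\setminus B$. For $J=B+i$ and $p=x$, the maximum \eqref{circuit} is attained only at $j=i$. The same is then true for $p=y$, which contradicts $y\in L(\mu)$.
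\end{proof}

We denote the elementary and the complete symmetric polynomials by $\mathsf e_j$ and $\mathsf h_j$. The \emph{alcoves} are the closures of the regions of the arrangement of all hyperplanes $x_i-x_j=c$ with $i\neq j$ and $c\in\Z$.

\begin{theorem}\label{pairs}
Let $L(\nu)\subseteq L(\mu)$ be tropical linear spaces whose dimensions differ by $k\geq1$.
\begin{enumerate}
\item We have $L(\nu)=\sum_{j=0}^k(-1)^j\,\mathsf e_{k-j}(a[\mu])\,\mathsf h_j(a[\nu])\cdot L(\mu)$.
\item Assume that the finite values of $\mu$ and $\nu$ are integers. Then the functions
\[
  g_j=\left\lfloor\frac{f_\nu-f_\mu+j}{k}\right\rfloor,\qquad j=1,\ldots,k,
\]
on $\Z^n$ extend to continuous functions on $\R^n$ which are integer affine on each alcove, and
$L(\nu)=g_1\cdots g_k\cdot L(\mu)$.
\end{enumerate}
\end{theorem}

By rescaling $\R^n$, part (2) covers all rational valuations.

\begin{proof}
Fix $p\in L(\mu)$ and put $M=\mu_p$, $N=\nu_p$. For generic $w$, let $B(w)$ and $I(w)$ be the bases of $M_w$ and $N_w$. Lemma \ref{nested} gives $I(w)\subseteq B(w)$. By continuity, $R_N(w)$ is a submultiset of $R_M(w)$ for every $w$. Let $\psi_1(w)\leq\cdots\leq\psi_k(w)$ be the remaining entries. These functions are continuous and linear on the cones of the braid arrangement. We claim that
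\begin{equation}\label{localpair}
  \psi_1\cdots\psi_k\cdot\trop(M)=
  \begin{cases}\trop(N),&\text{if }p\in L(\nu),\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Note that $\psi_i(V_F)$ is $-1$ if $\rank_M(F)-\rank_N(F)\geq i$, and $0$ otherwise. In the first case these are the functions that cut $\trop(N)$ out of $\trop(M)$ by \cite[corollary 3.6, proposition 3.10]{FR}. In the second case $N$ has a loop $i$. Each $w\in\trop(M)$ is a limit of generic vectors $w'$ with $i\in B(w')$, because $i$ is not a loop of $M_w$. As $i\notin I(w')$, it follows that $w_i$ is one of the $\psi_j(w)$, and lemma \ref{vanishing} proves the claim.

By lemma \ref{local}, the polynomial in (1) induces at $p$ the part of degree $k$ of
\[
  \prod_{t\in R_M(w)}(1+t)\Big/\prod_{t\in R_N(w)}(1+t),
\]
which is $\psi_1\cdots\psi_k$. So (1) follows from lemma \ref{pp} and \eqref{localpair}.

For (2), note that a matroid with two bases has two bases differing by a single exchange. Hence on the interior of an alcove, $\nu_x$ and $\mu_x$ have single bases $I\subseteq B$, and $\Phi=f_\nu-f_\mu$ equals $x(B\setminus I)$ plus an integer. The alcove is the sum of $\R\one$ and the convex hull of a lattice path from some $q\in\Z^n$ to $q+\one$ which uses each step $e_i$ once. Along this path $\Phi$ increases by $1$ at the $k$ steps in $B\setminus I$ and is constant at the others. Each of these $k$ steps increases exactly one $g_j$ by $1$, and each $g_j$ is increased exactly once. In particular $g_j-x_1$ is a function on $\Z^n/\Z\one$. We extend it by linear interpolation, using that the alcoves triangulate $\R^n/\R\one$. On our alcove, the linear parts of $g_1,\ldots,g_k$ are then the coordinates $x_b$, $b\in B\setminus I$, in some order. Therefore $g_1^p\cdots g_k^p=\psi_1\cdots\psi_k$ for all $p\in L(\mu)$, and we conclude as before.
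\end{proof}

\section{The diagonal of a tropical linear space}

For the diagonal we can do better than theorem \ref{pairs}. From now on, $L=L(\mu)$ has dimension $r$, and we consider the rational functions
\[
  \varphi_k(x,y):=a_k(x\vee y),\qquad k=1,\ldots,r,
\]
on $\R^n\times\R^n$. At a point $(p,q)$, the map $\vee$ induces the conewise linear map $m$ with coordinates
\[
  m_i(x,y)=\begin{cases}x_i,&\text{if }p_i>q_i,\\ y_i,&\text{if }p_i<q_i,\\ \max\{x_i,y_i\},&\text{if }p_i=q_i.\end{cases}
\]
Hence lemma \ref{local} gives the equality of multisets
\begin{equation}\label{localphi}
  \bigl\{\varphi_1^{(p,q)},\ldots,\varphi_r^{(p,q)}\bigr\}=R_M\circ m,\qquad\text{where }M=\mu_{p\vee q}.
\end{equation}
We can now prove our main result.

\begin{theorem}\label{main}
For every tropical linear space $L$ we have
\[
  \Delta_L=\varphi_1\cdots\varphi_r\cdot(L\times L).
\]
\end{theorem}

\begin{proof}
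Let $p,q\in L$ and $M=\mu_{p\vee q}$. By \eqref{convex}, the map $m$ sends $\Star_L(p)\times\Star_L(q)$ into $\Star_L(p\vee q)=\trop(M)$. By \eqref{root} and \eqref{localphi}, at each point of this product every $m_i$ agrees with one of the functions $\varphi_k^{(p,q)}$. If $p\neq q$, some $m_i$ is a linear form, and lemma \ref{vanishing} shows that the right hand side of our equation vanishes near $(p,q)$. So the right hand side is an $r$-dimensional cycle supported on $\Delta_L$.

It remains to compute its weight at $(p,p)$ for $p$ in the interior of a facet of $L$. Here $\trop(M)$ is a vector space of dimension $r$, so $M$ is a direct sum of $r$ matroids of rank one \cite[lemma 2.3]{FR}. Any basis $B$ of $M$ gives lattice coordinates on $\trop(M)$, and $R_M(w)=\{w_b:b\in B\}$ for $w\in\trop(M)$. By lemma \ref{pp} we have to intersect $\R^B\times\R^B$ with the functions $\max\{x_b,y_b\}$, $b\in B$. The result is the diagonal with weight $1$.
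\end{proof}

\begin{remark}
Let $L=\trop(M)$, and let $A,B$ be flats of $M$. Then $\varphi_k(V_A,V_B)$ is $-1$ if $\rank_M(A\cap B)\geq k$, and $0$ otherwise. The functions of \cite[corollary 4.2]{FR} have $\rank_M(A)+\rank_M(B)-\rank_M(A\cup B)$ in place of $\rank_M(A\cap B)$. On a flat $A\sqcup B$ of their intermediate matroid $M_k$, either this number is less than $k$ or $A=B$. So the two $k$-th functions agree on $\trop(M_k)$, and intersecting with $\varphi_r,\varphi_{r-1},\ldots$ in turn gives back their chain.
\end{remark}

The product of two cycles on a smooth variety is obtained by intersecting their cartesian product with the diagonal, and this can be done with any functions that cut out the diagonal \cite[remark 6.5, theorem 6.4 (6)]{FR}. Writing $\pi$ for the first projection, we obtain a global formula.

\begin{corollary}\label{product}
All cycles $C,D$ in $L$ satisfy $C\cdot D=\pi_*(\varphi_1\cdots\varphi_r\cdot(C\times D))$.
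\end{corollary}

We can also divide out the lineality space. Let us identify $L/\R\one$ with $L_0=L\cap\{x_1=0\}$. Let $\mu'$ be the contraction of $\mu$ by the element $1$, that is, $\mu'(B)=\mu(B+1)$ if $1\notin B$ and $\mu'(B)=-\infty$ otherwise.

\begin{corollary}
The $r-1$ functions $\varphi_k'(x,y)=a_k[\mu'](x\vee y)$ cut the diagonal out of $L_0\times L_0$.
\end{corollary}

\begin{proof}
Let $s\in L$ and $w\in\trop(\mu_s)$. Some basis of $(\mu_s)_w$ contains $1$, so $R_{\mu_s}(w)$ consists of $w_1$ and $R_{\mu'_s}(w)$. Hence lemma \ref{pp} and theorem \ref{main} give
\[
  \Delta_L=\varphi_1'\cdots\varphi_{r-1}'\cdot\max\{x_1,y_1\}\cdot(L\times L).
\]
The map $(x,y,t)\mapsto(x+t\one,y+t\one)$ identifies $L_0\times L_0\times\R$ with the cycle $\max\{x_1,y_1\}\cdot(L\times L)$, and $\Delta_{L_0}\times\R$ with $\Delta_L$. It pulls $\varphi_k'$ back to $\varphi_k'(x,y)+t$. The claim follows.
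\end{proof}

\section{A fan displacement rule}

Our next aim is to compute the cycle that the $\varphi_k$ cut out of the whole space $\R^n\times\R^n$. It will take over the role that the diagonal of $\R^n$ plays in the classical displacement rule.

We divide $\R^n\times\R^n$ into \emph{strata}, according to the signs of the differences $x_i-y_i$ and to the matroid $M=\mu_{x\vee y}$. On a given stratum let $S=\{i:x_i=y_i\}$, and let $z_i$ be the linear form $x_i$ if $x_i\geq y_i$ there, and $y_i$ otherwise. We have $M_w=M$ if and only if $w$ is constant on each connected component of $M$. Hence the stratum is a relatively open polyhedron, and the integer linear forms which are constant on it have the basis
\begin{equation}\label{forms}
  x_i-y_i\quad(i\in S),\qquad z_i-z_{\min A}\quad(A\text{ a component of }M,\ i\in A,\ i\neq\min A).
\end{equation}

\begin{definition}
A point $(x,y)$, or its stratum, is \emph{$\mu$-diagonal} if $x_i=y_i$ for every coloop $i$ of $\mu_{x\vee y}$. We denote by $\Gamma_\mu$ the sum of the closures of the $\mu$-diagonal strata of codimension $r$, taken with the weights $(-1)^{r-|S|}$.
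\end{definition}

\begin{lemma}\label{strata}
A $\mu$-diagonal stratum has codimension at least $r$. Equality holds if and only if $S$ is the set of coloops of $M$ and all other components of $M$ are circuits (possibly loops).
\end{lemma}

\begin{proof}
By \eqref{forms}, the codimension is the sum of $|A|-1+|A\cap S|$ over the components $A$. For a coloop this number is $1=\rank_M(A)$. Any other component has $|A|-1\geq\rank_M(A)$, with equality exactly for circuits.
\end{proof}

\begin{proposition}\label{gamma}
We have $\varphi_1\cdots\varphi_r\cdot(\R^n\times\R^n)=\Gamma_\mu$. In particular, $\Gamma_\mu$ is balanced.
\end{proposition}

\begin{proof}
It suffices to compare both sides near a point $(p,q)$ in a stratum of codimension at most $r$. If the point is not $\mu$-diagonal, then $M$ has a coloop $i$ for which $m_i$ is linear. This function always belongs to $R_M\circ m$, so the left hand side vanishes near $(p,q)$ by \eqref{localphi} and lemma \ref{vanishing}.

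Otherwise $M$ is as in lemma \ref{strata}. A coloop $i$ contributes the entry $\max\{x_i,y_i\}$ to $R_M\circ m$. A circuit $A$ of rank $s$ contributes the linear forms $z_i$, $i\in A$, with one copy of $z_A=\max_{i\in A}z_i$ removed. The product of these $s$ entries is the part of degree $s$ of $\prod_{i\in A}(1+z_i)/(1+z_A)$. Modulo the ideal generated by the linear forms it is $(-z_A)^s$. By lemma \ref{pp}, the left hand side is therefore cut out near $(p,q)$ by
\[
  (-1)^{r-|S|}\prod_{i\in S}\max\{x_i,y_i\}\prod_{A}z_A^{|A|-1},
\]
where $A$ runs through the circuits. The factors depend on disjoint sets of coordinates, and $z_A^{|A|-1}$ cuts out, with weight $1$, the subspace where all $z_i$, $i\in A$, are equal (cf.\ \cite[example 7.1]{FR}). So we obtain the stratum with weight $(-1)^{r-|S|}$.
\end{proof}

\begin{theorem}\label{displacement}
Let $C$ and $D$ be arbitrary cycles in $L$. Then $C\cdot D$ is the projection of the stable intersection of $C\times D$ with $\Gamma_\mu$. That is, for generic $u,v\in\R^n$,
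\[
  C\cdot D=\pi_*\lim_{t\downarrow0}\;\Gamma_\mu\cap\bigl((C+tu)\times(D+tv)\bigr),
\]
where the intersection is transversal and carries the usual lattice multiplicities.

In particular, let $\mu$ be the trivial valuation on a matroid, and let $C,D$ be fan cycles with $\dim C+\dim D=r$. Then $C\cdot D$ is the origin with weight
\[
  \sum_{(x,y)}(-1)^{r-|S|}\,\omega_C(x-u)\,\omega_D(y-v)\,d(x,y).
\]
The sum runs over the finitely many $\mu$-diagonal points of $(C+u)\times(D+v)$, and $d(x,y)$ is the absolute value of the determinant of the $r$ forms \eqref{forms} on the tangent lattice of $(C+u)\times(D+v)$ at $(x,y)$.
\end{theorem}

\begin{proof}
By proposition \ref{gamma}, the cycle $\varphi_1\cdots\varphi_r\cdot(C\times D)$ is the product of $\Gamma_\mu$ and $C\times D$ in $\R^{2n}$ \cite[section 9]{AR}. In a vector space this product is the stable intersection and is given by the rule of Fulton and Sturmfels \cite{FS,Kat,JY}. Together with corollary \ref{product}, this proves the first claim. In the second situation, a generic translate of $C\times D$ misses all strata of codimension greater than $r$. By lemma \ref{strata}, its $\mu$-diagonal points are thus its points on $\Gamma_\mu$, and $d(x,y)$ is the lattice index at such a point.
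\end{proof}

If $L=\R^n$, every element is a coloop and $\Gamma_\mu$ is the diagonal. Note that in general the translated cycles need not lie in $L$. Since the intersection product is local, the theorem applies in the charts of any smooth variety, after passing from $\trop(M)$ modulo a lineality space to $\trop(M)$ as in \cite[definition 5.2]{FR}.

\section{Proper intersections}

We now show that the matroid can be eliminated from the computation when $C$ and $D$ meet in the expected dimension. In the proof of theorem \ref{main}, each point off the diagonal provided a linear form to which lemma \ref{vanishing} applied. The next lemma recovers the multiplicity at the origin from such forms alone. It is modelled on the classical computation of a residue from a \v{C}ech cocycle. We use the notation of lemma \ref{pp}.

\begin{lemma}\label{residue}
Let $Y$ be a fan cycle of dimension $r$ with a simplicial fan structure $\Sigma$, and let $\psi_1,\ldots,\psi_r$ be linear on its cones. Assume that for each ray $\rho$ we are given a linear form $\ell_\rho$ which, on every facet containing $\rho$, agrees with one of the $\psi_k$. Then
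\[
  \deg(\psi_1\cdots\psi_r\cdot Y)=\sum_{\sigma}\frac{\omega_Y(\sigma)}{\ind(\sigma)}\,\det\bigl(\ell_\rho(v_{\rho'})\bigr)_{\rho,\rho'\subseteq\sigma},
\]
where $\sigma$ runs through the facets.
\end{lemma}

\begin{proof}
Order the rays. For a cone $\tau$ of dimension $j$, let $v_\tau$ be the list of its vectors $v_\rho$, and let $d\ell_\tau$ be the wedge product of its forms $d\ell_\rho$. Thus $d\ell_\tau(v_\tau)$ is a determinant as in the statement. Let $Q_\tau$ and $G_\tau$ be the parts of degree $r-j$ and $r-j+1$ of the power series
\[
  \prod_{k=1}^r(1+\psi_k)\Big/\prod_{\rho\subseteq\tau}(1+\ell_\rho).
\]
We consider the elements
\[
  S_j=\sum_{\dim\tau=j}d\ell_\tau(v_\tau)\,t_\tau\,Q_\tau
\]
of $P(\Sigma)$. We have $S_0=\psi_1\cdots\psi_r$, and by lemma \ref{pp} the right hand side of our formula is $\deg(S_r\cdot Y)$. Hence it suffices to prove
\begin{equation}\label{step}
  (r-j)\,S_j\equiv(j+1)\,S_{j+1}\qquad(0\leq j<r)
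\end{equation}
modulo the ideal generated by the linear forms.

Let $\eta$ be a cone with rays $\rho_0,\ldots,\rho_j$, and let $\tau_i$ be its face opposite to $\rho_i$. By definition, $Q_{\tau_i}=G_\eta+\ell_{\rho_i}Q_\eta$. Fix a facet $\sigma\supseteq\eta$. If the $\ell_{\rho_i}$ are pairwise distinct on $\sigma$, they agree there with $j+1$ different $\psi_k$. Then the power series of $\eta$ has no terms of degree above $r-j-1$ on $\sigma$, so $G_\eta$ vanishes on $\sigma$. If two of the $\ell_{\rho_i}$ coincide on $\sigma$, then $\sum_i(-1)^id\ell_{\tau_i}$ vanishes on $\sigma$. In both cases we get an identity of differential forms on $\sigma$,
\[
  \sum_i(-1)^iQ_{\tau_i}\,d\ell_{\tau_i}=Q_\eta\sum_i(-1)^i\ell_{\rho_i}\,d\ell_{\tau_i}.
\]
We take its exterior derivative, evaluate on $v_\eta$ and multiply by $t_\eta$. The operators $t_\rho\,\partial/\partial t_\rho$ act on $P(\Sigma)$, so all resulting terms lie in $P(\Sigma)$. Those involving $dQ_\eta$ are multiples of some $\ell_{\rho_i}$ in this ring. We obtain
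\[
  \sum_i t_{\tau_i}t_{\rho_i}\,(dQ_{\tau_i}\wedge d\ell_{\tau_i})(v_{\rho_i},v_{\tau_i})\equiv(j+1)\,d\ell_\eta(v_\eta)\,t_\eta\,Q_\eta.
\]
Now we sum over $\eta$. The right hand side gives $(j+1)S_{j+1}$. As every point $w$ equals $\sum_\rho t_\rho(w)v_\rho$, the left hand side gives the function
\[
  w\mapsto\sum_{\dim\tau=j}t_\tau\,(dQ_\tau\wedge d\ell_\tau)(w,v_\tau).
\]
Expand each wedge product with respect to the argument $w$. By Euler's identity $dQ_\tau(w)=(r-j)Q_\tau$, the first terms add up to $(r-j)S_j$. The other terms are of the form $\pm\ell_\rho\,t_\tau\,(dQ_\tau\wedge d\ell_{\tau'})(v_\tau)$, with $\tau'$ the face of $\tau$ opposite to $\rho$, and lie in the ideal. This proves \eqref{step}.
\end{proof}

\begin{theorem}\label{box}
Let $C,D$ be cycles in $L$ with $\dim C+\dim D=r$, let $p$ be an isolated point of $|C|\cap|D|$, and put $Y=\Star_C(p)\times\Star_D(p)$. Let $\varepsilon\in\Q_{>0}^n$ be generic. Then only finitely many $(x,y)\in|Y|$ satisfy
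\[
  |x_i-y_i|\leq\varepsilon_i\text{ for all }i,\quad\text{with equality on a set }B\text{ of }r\text{ indices},
\]
and they lie in the interior of facets. The weight of $p$ in $C\cdot D$ is the sum over these points of
\[
  \omega_Y(x,y)\cdot\det\bigl(\max\{x_i,y_i\}\bigr)_{i\in B}\cdot\sgn\det\bigl(|x_i-y_i|\bigr)_{i\in B}.
\]
Here the functions in the determinants are linear near $(x,y)$, and both determinants are taken with respect to the same basis of the tangent lattice of $Y$.
\end{theorem}

\begin{proof}
Put $m_i=\max\{x_i,y_i\}$ and $\delta_i=|x_i-y_i|/\varepsilon_i$. Let $\psi_1\leq\cdots\leq\psi_r$ be the entries of $R_{\mu_p}\circ m$. By corollary \ref{product} and \eqref{localphi}, the weight in question is $\deg(\psi_1\cdots\psi_r\cdot Y)$.

Let $\Sigma_0$ be a fan structure of $Y$ whose cones lie in cones of the braid arrangement of $\R^{2n}$. All the functions above are linear on its cones. We call $\varepsilon$ generic if the following holds: whenever the functions $|x_i-y_i|$, $i\in B$, are linearly dependent on a cone of $\Sigma_0$, they do not take the values $(\varepsilon_i)_{i\in B}$ on it. This only excludes a subset of finitely many hyperplanes. If now at least $r$ of the $\delta_i$ equal $1$ at some point, then this point is interior to a facet of $\Sigma_0$, there are exactly $r$ such functions, and they are coordinates on that facet. This proves the first claim.

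As $p$ is isolated, $\delta=\max_i\delta_i$ is positive on $|Y|\setminus\{0\}$. In particular, the cones of $\Sigma_0$ contain no lines. Let $\Sigma_1$ be the subdivision of $\Sigma_0$ according to the set of indices at which the maximum $\delta$ is attained. We write $I(\kappa)$ for this set on the relative interior of a cone $\kappa\neq0$. Let $\Sigma$ be a barycentric subdivision of $\Sigma_1$, so that its rays are spanned by lattice vectors $v_\kappa$ in the relative interior of the cones $\kappa$. Put $i(\kappa)=\min I(\kappa)$. The coordinates $x_{i(\kappa)}$ and $y_{i(\kappa)}$ differ at $v_\kappa$, and we let $\ell_\kappa$ be the larger of the two linear forms. It agrees with $m_{i(\kappa)}$ on every cone of $\Sigma$ containing $v_\kappa$. By \eqref{root} and \eqref{convex}, lemma \ref{residue} applies.

A facet $\sigma$ of $\Sigma$ corresponds to a chain $\kappa_1\subsetneq\cdots\subsetneq\kappa_r$, and $I(\kappa_1)\supseteq\cdots\supseteq I(\kappa_r)$. Its determinant vanishes unless the indices $i(\kappa_a)$ are distinct. In that case the ray $\kappa_1$ passes through one of the points in the statement, with $B=I(\kappa_1)$. Conversely, take such a point, with $B=\{i_1<\cdots<i_r\}$. The $\delta_i$, $i\in B$, are local coordinates there, so the cones of $\Sigma_1$ containing it correspond to the non-empty subsets of $B$. Exactly one chain has distinct indices, namely the one with $I(\kappa_a)=\{i_a,\ldots,i_r\}$.

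For this chain, the matrix $(\delta_{i_a}(v_{\kappa_b}))_{a,b}$ has positive determinant. Indeed, subtract row $a+1$ from row $a$ for $a=1,\ldots,r-1$. The new row $a$ is zero in the columns $b\leq a$ and negative in column $a+1$, and the last row is positive. So the determinant has sign $(-1)^{r+1}(-1)^{r-1}=1$. Hence $\det(m_{i_a}(v_{\kappa_b}))/\ind(\sigma)$ is the determinant of $(m_i)_{i\in B}$ in a lattice basis in which $(\delta_i)_{i\in B}$ has positive determinant. This is the claimed contribution.
\end{proof}

The formula in theorem \ref{box} does not involve $\mu$. This has the following consequence.

\begin{corollary}\label{independent}
Let $C,D$ be cycles in $\R^n$ with $\dim(|C|\cap|D|)\leq\dim C+\dim D-r$. Then $C\cdot D$ is the same cycle in all tropical linear spaces of dimension $r$ that contain $C$ and $D$.
\end{corollary}

\begin{proof}
Put $k=\dim C+\dim D-r$. We have to compute the weight of $C\cdot D$ at a generic point of a $k$-dimensional cell of $|C|\cap|D|$. Passing to stars, we may assume that $C,D$ are fans and that $|C|\cap|D|$ is a $k$-dimensional vector space $W$. Then $C\cdot D=cW$ for some $c\in\Z$. Choose integer linear forms $\lambda_1,\ldots,\lambda_k$ that restrict to lattice coordinates on $W$, and put
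\[
  C'=\max\{0,\lambda_1\}\cdots\max\{0,\lambda_k\}\cdot C.
\]
Then $|C'|\cap|D|\subseteq\{0\}$, and $C'\cdot D$ is the origin with weight $c$ by \cite[theorem 4.5 (3)]{FR}. So either $C'=0$ and $c=0$, or theorem \ref{box} computes $c$ from $C'$ and $D$ alone.
\end{proof}

\section{Examples}

We first try out the two rules on known intersections in the tropical plane. The rest of the section is devoted to chains of tropical linear spaces.

\begin{example}
Let $L=\trop(U_{3,4})$ and $C=D=\{(a,a,b,b):a,b\in\R\}$. In theorem \ref{displacement} we choose $u$ and $v$ with increasing coordinates. The coloops of $\mu_z$ are the indices at which $z$ is not maximal. On $(C+u)\times(D+v)$, the point $z=x\vee y$ satisfies $z_1<z_2$ and $z_3<z_4$. So a $\mu$-diagonal point has $x_1=y_1$ and $x_3=y_3$. Then $x_2\neq y_2$ and $x_4\neq y_4$, which forces $z_2=z_4$. These three equations define a single line, with lattice index $1$ and $|S|=2$. Hence $C\cdot C$ is $\R\one$ with weight $-1$, in agreement with \cite[remark 4.9]{FR}. If we translate $L$ by a vector in $C$, the product is translated as well. So the dimension hypothesis in corollary \ref{independent} cannot be dropped.
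\end{example}

\begin{example}
Keep $L$ and $C$, and for $d\geq2$ let $D$ be the fan curve with rays
\[
  -(d-1,d,0,0),\qquad-(0,0,d,d-1),\qquad(d-1,d,d,d-1).
\]
It meets $C$ only at the origin. Theorem \ref{box} produces one point for each ray, with contributions $1-d$, $1-d$ and $d$. Thus the multiplicity is $2-d$ (cf.\ \cite{Sha}).
\end{example}

Our counterexamples come from the following family. Let $E=F_+\sqcup F_-$, where each \emph{side} $F_\pm$ is a disjoint union of $m\geq2$ pairs $D_1^\pm,\ldots,D_m^\pm$. Let $G$ be a graph on $\{1,\ldots,m\}$. A subset of $F_\pm$ is called \emph{special} if it is a pair $D_i^\pm$, or a union $D_i^\pm\cup D_j^\pm$ for an edge $ij$ of $G$. For a $4$-subset $X$ of $E$, let $s(X)\in\{0,1,2\}$ count the special sets among its two \emph{traces} $X\cap F_\pm$. We put
\[
  \mu(X)=-|q(X)-2|-s(X),\qquad\text{where }q(X)=|X\cap F_+|.
\]

\begin{lemma}
The function $\mu$ is a valuated matroid of rank $4$.
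\end{lemma}

\begin{proof}
As $\mu$ is finite, it suffices to check the three-term Pl\"ucker relations \cite{Spe}: for a $2$-set $T$ and four further elements $i,j,k,l$, the maximum of
\[
  \mu(Tij)+\mu(Tkl),\qquad\mu(Tik)+\mu(Tjl),\qquad\mu(Til)+\mu(Tjk)
\]
is attained at least twice. Note that special sets have even size and that no two of them differ by a single exchange.

Suppose that at least three of $i,j,k,l$ lie on the same side. The terms $-|q-2|$ and the traces on the other side contribute equally to the three sums. On the first side, traces of even size occurring in different sums differ by a single exchange. So at most one sum is lowered by them.

Now let $i,j\in F_+$ and $k,l\in F_-$. The second and the third sum involve the same traces and are equal. If $T$ lies on one side, they equal $-2$ and the first sum is at most $-2$. Otherwise the first sum equals $-2$. The other two are then at least $-2$, as each involves at most one special trace on each side.
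\end{proof}

Let $p=-V_{F_+}$ and $M=\mu_p$. The bases of $M$ are the sets $X$ with $q(X)\leq2$ and $s(X)=0$. We abbreviate $F=F_+$ and $D_i=D_i^-$. Then $M$ is loopfree, $F$ and the $D_i$ are flats of rank $2$, and for $i\neq j$ we have
\begin{equation}\label{ranks}
  \rank_M(F\cup D_i)=3,\quad\rank_M(F\cup D_i\cup D_j)=4,\quad
  \rank_M(D_i\cup D_j)=\begin{cases}3,&\text{if }ij\in G,\\4,&\text{otherwise.}\end{cases}
\end{equation}
At $-p$ we have the same picture with the sides interchanged. We will compare the two points by means of the next lemma.

\begin{lemma}\label{twopoints}
Let $\theta$ be a valuated matroid of rank $k$ on a set $A\sqcup A'$. Then the rank of $A$ in $\theta_{-V_A}$ and the rank of $A'$ in $\theta_{V_A}$ add up to at most $k$.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be bases of $\theta_{-V_A}$ and $\theta_{V_A}$. Adding the two inequalities that compare them gives $|K\cap A|\leq|K'\cap A|=k-|K'\cap A'|$.
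\end{proof}

Recall from \cite[section 3]{FR} that if $\trop(N)\subseteq\trop(H)$, then every flat of $N$ is a flat of $H$, and $\rank_H-\rank_N$ is a non-decreasing function on subsets.

\begin{theorem}\label{noflag}
There are tropical linear spaces $L(\nu)\subseteq L(\mu)$ in $\R^8$, of dimensions $2$ and $4$, with no tropical linear space of dimension $3$ between them.
\end{theorem}

\begin{proof}
Take $m=2$ and the graph $G$ without edges. For a $2$-set $X$ let $\nu(X)=-\infty$ if $X$ is one of the four pairs, and $\nu(X)=-|q(X)-1|$ otherwise. This valuated matroid arises from one on four elements by doubling each element. Modulo $\R\one$, the space $L(\nu)$ is the tree formed by the segment from $p$ to $-p$ and the rays $p+\R_{\geq0}V_{D_i^-}$ and $-p+\R_{\geq0}V_{D_i^+}$. On the open segment, the bases of $\mu_x$ are the sets with $q=2$ and $s=0$. On the open ray $p+\R_{>0}V_{D_i}$, they are the bases of $M$ containing the flat $D_i$. These matroids are loopfree, so by symmetry $L(\nu)\subseteq L(\mu)$.

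Suppose that $L(\theta)$ lies in between and has dimension $3$, and let $H=\theta_p$. Assume that $\rank_H(F)=1$. As $\rank_M-\rank_H$ is non-decreasing, \eqref{ranks} gives $\rank_H(F\cup D_i)\leq2$. Each $D_i$ is a flat of $\nu_p$, hence of $H$, so $\rank_H(D_i)=1$. But then $\rank_M-\rank_H$ is at least $2$ on $D_1\cup D_2$, whereas it is $1$ on $E$. Therefore $F_+$ has rank $2$ in $\theta_p$. By symmetry, $F_-$ has rank $2$ in $\theta_{-p}$. This contradicts lemma \ref{twopoints}.
\end{proof}

For oriented matroids, a flag that cannot be completed was found by Richter-Gebert \cite{RG}. The completion problem for tropical linear spaces, along with other incidence properties, is studied by Wang \cite{Wan}. We finish with the corresponding statement for the diagonal.

\begin{theorem}\label{nochain}
There is a tropical linear space $L\subseteq\R^{16}$ of dimension $4$ such that no tropical linear space of dimension $5$ lies between $\Delta_L$ and $L\times L$.
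\end{theorem}

\begin{proof}
Take $m=4$, let $G$ be the path with edges $12$, $23$, $34$, and put $L=L(\mu)$. Suppose that $L(\theta)$ is such a space, and let $H=\theta_{(p,p)}$. This is a matroid of rank $5$ on $E\sqcup E$. We write $h(A,B)$ for the rank of $A\sqcup B$ in $H$. The diagonal of $\trop(M)$ is the matroid variety with rank function $\rank_M(A\cup B)$ \cite[definition 4.1]{FR}. Hence
\[
  \rank_M(A\cup B)\leq h(A,B)\leq\rank_M(A)+\rank_M(B),
\]
and $H$ restricts to $M$ on both copies of $E$.

Assume that $h(F,F)=2$. Submodularity and \eqref{ranks} give, for $i\neq j$,
\[
  h(F\cup D_i,\,F\cup D_j)\leq h(F,F)+1+1=\rank_M(F\cup D_i\cup D_j).
\]
As $h(A,B)-\rank_M(A\cup B)$ is non-decreasing, it follows that $h(D_i,D_j)=\rank_M(D_i\cup D_j)$. Using submodularity again, we get
\[
  h(D_2,\,D_1\cup D_3)\leq h(D_2,D_1)+h(D_2,D_3)-h(D_2,\emptyset)=4=h(\emptyset,\,D_1\cup D_3).
\]
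So the first copy of $D_2$ lies in the closure of the second copy of $E$. The same holds for $D_3$, by the same computation with $D_2$ and $D_4$, and for $F$, by assumption. Since $F\cup D_2\cup D_3$ spans $M$, the second copy of $E$ spans $H$. This is impossible, as it has rank $4$.

Hence $F_+\sqcup F_+$ has rank at least $3$ in $\theta_{(p,p)}$. By symmetry, $F_-\sqcup F_-$ has rank at least $3$ in $\theta_{(-p,-p)}$. This contradicts lemma \ref{twopoints}.
\end{proof}

Thus in theorems \ref{pairs} (2) and \ref{main}, no choice of functions can make the intermediate cycles tropical linear spaces in general, even for integer valuations.

\end{document}
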